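\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Fin}{F^{\mathrm{in}}}
\newcommand{\Fout}{F^{\mathrm{out}}}
\newcommand{\Pf}{\operatorname{Pf}}

\title{Absence of a Metallic Phase in Planar Random-Bond Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the fermionic scattering matrix of a planar Ising model with arbitrary real couplings, and more generally of a planar dimer model with positive weights. We prove that when the boundary is cut into four arcs, the Landauer conductance between one of the two pairs of opposite arcs is at most $\log 3$. This excludes a metallic phase in the random-bond Ising model, as predicted by Read and Ludwig. We also prove that the Hall conductance of an insulating sample is $0$ or $1$.
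\end{abstract}

\section{Introduction}

This paper is about the transport of free fermions through a planar Ising model whose couplings have both signs and no periodicity. Such a model is equivalent to a network model of Chalker--Coddington type in symmetry class D \cite{cf,grl,mc}. A general disordered system of this class can be an insulator, with any integer Hall conductance. It can also be a metal, whose conductivity is predicted to grow like $\pi^{-1}\log L$ with the size $L$ of the sample. The question is which of these phases an Ising model can reach.

Senthil and Fisher \cite{sf} raised the possibility of a metallic phase at strong frustration and low temperature. Read and Ludwig \cite{rl} argued against it: in the replica sigma model of the metal, the moments of the spin correlation grow with distance, which is impossible for real couplings. The accepted picture, supported by numerics \cite{mc}, is that there are two insulating phases and no metal. Symmetry alone cannot explain this, since closely related networks do show a metal \cite{ch,uwea,ybv}. To our knowledge neither half of the picture has been proved. Exact results for couplings of both signs, such as \cite{au,dtr}, concern periodic or integrable weights.

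Our approach is inspired by the work of Li \cite{li}, who shows that the spectral curve of a periodic Fisher graph, on a cylinder or with ferromagnetic weights on a torus, can meet the unit torus only in a real point. Her method is to pass to a larger cylinder or torus, where the Kasteleyn Pfaffians are signed sums of positive partition functions, and to let positivity forbid zero modes. A disordered sample has no periodicity, but we can create some by gluing the sample to its mirror images.

A \textbf{network} is a finite connected plane graph $G$ with positive edge weights, together with a set $\partial$ of vertices on the outer face. Each vertex of $\partial$ carries one half-edge, called a \textbf{lead}, drawn into the outer face. We number the leads clockwise, and we require that some matching of $G$ covers all vertices outside $\partial$. Orient the edges so that every bounded face is \textbf{clockwise-odd}, that is, has an odd number of clockwise edges. The \textbf{Kasteleyn matrix} $K$ is the weighted skew adjacency matrix of this orientation. Write $\Pi_X$ for the coordinate projection on a set $X$ of vertices, and $\Pi=\Pi_\partial$. The \textbf{scattering matrix} is the real orthogonal matrix
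\[
S=I-2\,(K+\Pi)^{-1}\big|_{\partial\times\partial}.
\]
Thus $S_{ba}^2$ is the probability that a particle entering at $a$ leaves at $b$. The \textbf{Landauer conductance} between disjoint sets of leads is
\[
g(X,Y)=\frac12\sum_{a\in X,\ b\in Y}\big(S_{ab}^2+S_{ba}^2\big).
\]
When $G$ is the Fisher graph of an Ising model with real couplings, $S$ is the scattering matrix of the network model of \cite{rl,mc}; see Section 2.2. Our main result holds for every sample.

\begin{theorem}\label{main}
Let $A,B,C,D$ be disjoint arcs of leads of a network, in this cyclic order. Put $p=e^{-g(A,C)}$ and $q=e^{-g(B,D)}$. Then
\[
p+q+\min(p,q)\geq 1 .
\]
In particular $\min\{g(A,C),g(B,D)\}\leq\log 3$.
\end{theorem}

For comparison, an Ohmic sheet of conductivity $\sigma$, with its boundary divided into four contacts, obeys the relation $e^{-\pi g(A,C)/\sigma}+e^{-\pi g(B,D)/\sigma}=1$ of van der Pauw \cite{vdp}. So Theorem \ref{main} is a universal bound on the conductivity.

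\begin{corollary}\label{random}
Consider the Ising model on $\mathbb Z^2$ with i.i.d.\ real couplings, with any law and at any positive temperature.
\begin{enumerate}
\item Attach leads to all four sides of an $L\times L$ square. For every $L$, the conductance between the left and right sides is at most $\log 3$ with probability at least $1/2$.
\item Attach leads to the left and right sides of an $L\times 2M$ rectangle, and put reflecting walls on the top and bottom. For all $L$ and $M$, the conductance between the upper half of the left side and the lower half of the right side is at most $\log 3$ with probability at least $1/2$.
\end{enumerate}
\end{corollary}

In a metal both conductances, for square samples, would tend to infinity in probability. This is the sense in which we exclude a metallic phase.

We next consider insulators. A \textbf{half-plane scattering matrix} is an orthogonal operator $S$ on $\ell^2(\mathbb Z)$ which is an entrywise limit of scattering matrices of networks, whose leads are numbered by intervals increasing to $\mathbb Z$. It is \textbf{insulating} if $\sum_{a\leq0<b}(S_{ab}^2+S_{ba}^2)<\infty$. Its \textbf{Hall conductance} is then
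\[
\kappa(S)=\sum_{a\leq 0<b}\big(S_{ba}^2-S_{ab}^2\big).
\]
This is the flow of $S$ in the sense of Kitaev \cite[Appendix C]{kit}, the net number of chiral channels along the boundary.

\begin{theorem}\label{hall}
Every insulating half-plane scattering matrix has $\kappa(S)\in\{0,1\}$.
\end{theorem}

Both values occur for Ising models. No spectral gap and no stationarity are assumed. Obstructions to positive weights in gapped chiral phases are discussed in \cite{gsr}, by physical arguments and in a different setting.

Our results do not prove localization, and they allow critical points or phases of bounded conductance. They also do not bound the mean conductance, or the Lyapunov exponents of a long cylinder. The total two-terminal conductance has no bound valid for all samples, because parallel wires conduct independently. For that geometry we have Corollary \ref{random}(2) and Corollary \ref{weak}.

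Section 2 recalls the Pfaffian formulas and identifies $S$ in the Ising case. In Section 3 we glue four copies of a network into a torus and prove Theorem \ref{main}. In Section 4 we glue two copies into a cylinder, pass to its cyclic covers, and prove Theorem \ref{hall}.

\section{Background}

\subsection{Pfaffians and the Double of a Network}

Graphs may have multiple edges, and the edges of a face are counted with multiplicity along its boundary walk. Let $\Gamma$ be a finite weighted graph with an even number of vertices, embedded in a surface so that all faces are discs, and oriented so that all faces are clockwise-odd. Let $Z$ be the weighted sum of its perfect matchings. We use two classical facts.

On the sphere, $\det K=Z^2$ \cite{kas}.

On the torus, fix two closed dual paths forming a homology basis. For $s,t\in\{\pm1\}$, let $K_{st}$ be $K$ with the edges crossing the first path multiplied by $s$, and those crossing the second multiplied by $t$. Split $Z=Z_1+Z_2+Z_3+Z_4$ according to the parities of the numbers of dimers crossing the two paths. Then, in some order,
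\begin{equation}\label{four}
\text{the four numbers } |\Pf K_{st}| \text{ are the four numbers } |Z-2Z_i|;
\end{equation}
see \cite{tes,cr}.

Draw a network below a horizontal line, with its leads meeting the line from left to right. Its \textbf{double} consists of $G$ and the mirror image of $G$. Each lead is joined to its image to form an edge of weight $1$, called a \textbf{rung}. Reverse all arrows in the mirror image, and orient all rungs upwards. The resulting matrix is
\[
K^d=\begin{pmatrix}K&\Pi\\-\Pi&-K\end{pmatrix}.
\]

\begin{lemma}\label{double}
Every face of the double is clockwise-odd, and the double has a perfect matching.
\end{lemma}
\begin{proof}
Reflection and reversal each exchange clockwise with counterclockwise, so the faces inside the mirror image are odd. Any other face not inside $G$ is bounded by two rungs, a walk in $G$, and the image of this walk. The walk and its image are traversed in opposite directions and carry opposite arrows, so they contribute equally many clockwise edges. Exactly one of the two rungs is clockwise. For a perfect matching, take a matching covering all vertices outside $\partial$, its image, and the rungs at the uncovered vertices.
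\end{proof}

Hence $K^d$ is invertible. So is $K+\Pi$, since $(K+\Pi)F=0$ implies $K^d(F,F)=0$.

Let $F$ be a function on the vertices of $G$ such that $\eta=KF$ is supported on $\partial$. Put
\[
\Fin=(\eta+F)|_\partial,\qquad \Fout=(\eta-F)|_\partial .
\]
Then $(K+\Pi)F=\Fin$. So $\Fin$ is arbitrary, it determines $F$, and
\begin{equation}\label{inout}
\Fout=S\Fin .
\end{equation}
For real $F$ we have $\|\Fin\|^2-\|\Fout\|^2=4\langle F,KF\rangle=0$, so $S$ is orthogonal.

Two clockwise-odd orientations differ by sign changes at vertices, which do not affect $S_{ab}^2$. Reflecting the network replaces $K$ by $-K$ and $S$ by $S^T$. Thus $g$ is invariant under rotations and reflections of the network.

\subsection{Fisher Correspondence}

Take a triangulated disc with a real coupling $J_e$ on each interior bond, the inverse temperature being absorbed in $J_e$. Declare each boundary bond to be a lead or a wall. Following \cite{fis}, place in each face a small triangle with edge weights $1$, whose vertices face the three sides. Across each interior bond $e$, join the two facing vertices by an edge of weight $e^{2J_e}$. A vertex facing a boundary bond receives a lead, or, in the case of a wall, is joined to a new vertex of degree one. The non-triangle edges cover all vertices without a lead, so this is a network.

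After sign changes at vertices, each small triangle is oriented $1\to2\to3\to1$ clockwise. At a vertex $b$ of a triangle, let $\eta_b$ be the contribution of the two triangle edges to $(KF)_b$. Put $x_b=\eta_b+F_b$ and $y_b=\eta_b-F_b$. Since $\eta_1=F_2-F_3$, and cyclically,
\[
y_{j+1}=-x_j .
\]
For an edge $b\to c$ across $e$, the equations $(KF)_b=(KF)_c=0$ are equivalent to
\[
\begin{pmatrix}x_b\\x_c\end{pmatrix}
=\begin{pmatrix}\tanh 2J_e&\operatorname{sech}2J_e\\-\operatorname{sech}2J_e&\tanh 2J_e\end{pmatrix}
\begin{pmatrix}y_b\\y_c\end{pmatrix}.
\]
At a wall $x_b=y_b$, and at a lead $(x_b,y_b)=(\Fin_b,\Fout_b)$.

So a wave circulates in each face and is scattered at each bond. A circuit around a spin has sign $-1$, by the clockwise-odd rule. A circuit around a face has sign $-\prod\operatorname{sign}J_e$. This is the network model of the random-bond Ising model on the medial graph \cite[Section III.A]{rl}.

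A bond with $J_e=0$ is transparent to the wave. Other lattices are therefore treated by triangulating with such bonds. For $\mathbb Z^2$ we add a spin at the centre of each square, coupled by $0$ to the four corners, which preserves all symmetries.

\section{Graph on a Torus}

\subsection{Four Reflected Copies}

\begin{lemma}\label{quad}
In the setting of \eqref{four}, each of the four numbers $|\Pf K_{st}|$ is at most the sum of the other three.
\end{lemma}
\begin{proof}
Put $q_i=Z-2Z_i$. Then $\sum_{j\neq i}q_j-q_i=4Z_i\geq0$, and $q_i+q_j\geq0$ for $j\ne i$. Hence both $q_i$ and $-q_i$ are at most $\sum_{j\neq i}|q_j|$.
\end{proof}

Until the end of Section 3.2, the arcs $A,B,C,D$ are nonempty and cover $\partial$. Let
\[
X_s=\Pi_A+s\Pi_C,\qquad Y_t=\Pi_B+t\Pi_D,\qquad s,t\in\{\pm1\},
\]
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
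\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
and define
\begin{equation}\label{Dst}
\Delta_{st}=\big|\det\big(K\otimes I+X_s\otimes\sigma_3+Y_t\otimes\sigma_1\big)\big|
=\left|\det\begin{pmatrix}K+X_s&Y_t\\Y_t&K-X_s\end{pmatrix}\right|.
\end{equation}

\begin{proposition}\label{torus}
$\Delta_{++}\leq\Delta_{-+}+\Delta_{+-}+\Delta_{--}$.
\end{proposition}
\begin{proof}
Draw the network in a square, with the leads of $A,B,C,D$ ending on the left, top, right and bottom sides. Tile a torus with four copies indexed by $(i,j)\in\{0,1\}^2$, the copy $(i,j)$ being reflected $i$ times horizontally and $j$ times vertically. Join facing leads by rungs of weight $1$. Consider the real skew matrix
\[
\widehat K_{st}=K\otimes\sigma_3\otimes\sigma_3+X_s\otimes\Omega\otimes I+Y_t\otimes\sigma_3\otimes\Omega ,
\]
where the second factor acts on $i$ and the third on $j$.

We check that all faces are clockwise-odd. Neighbouring copies carry opposite arrows, and all rungs along one side of a square point the same way. So the proof of Lemma \ref{double} covers every face except the four faces at the corners of the squares. A corner face is bounded by four copies of one walk and by four rungs. The four walks contribute equally many clockwise edges. Along the circuit $00\to01\to11\to10\to00$, the entries of $\widehat K_{st}$ on the rungs are $1,1,1,-1$, apart from factors $s$ or $t$ that occur twice. So an odd number of the rungs are clockwise.

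Changing $s$ or $t$ changes the signs on the edges crossing a vertical or a horizontal closed dual path. Lemma \ref{quad} therefore applies to the four matrices $\widehat K_{st}$.

It remains to show that $|\Pf\widehat K_{st}|=\Delta_{st}$. Since $\Omega\sigma_3=-\sigma_1$,
\[
\widehat K_{st}\,(I\otimes\sigma_3\otimes\sigma_3)=K\otimes I\otimes I-X_s\otimes\sigma_1\otimes\sigma_3-Y_t\otimes I\otimes\sigma_1 .
\]
Diagonalizing the second factor gives the two blocks $K\otimes I\mp X_s\otimes\sigma_3-Y_t\otimes\sigma_1$. Conjugation by $I\otimes\sigma_1$ changes only the sign of $X_s$, and conjugation by $I\otimes\sigma_3$ changes only that of $Y_t$. Hence both blocks are similar to the matrix in \eqref{Dst}, and $\det\widehat K_{st}=\Delta_{st}^2$.
\end{proof}

\noindent\textbf{Remark.} This gluing is the one that computes the second R\'enyi entropy of two disjoint intervals, where the four spin structures also appear \cite{fc}. The splitting of the determinant under a reflection is in the spirit of \cite{ciu}.

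\subsection{Comparison of the Four Determinants}

Conjugation by $I\otimes(\sigma_1+\sigma_3)/\sqrt2$ exchanges $\sigma_1$ and $\sigma_3$. So the pairs $(A,C)$ and $(B,D)$ play symmetric roles in \eqref{Dst}, and it is enough to prove the first inequality in each of the next two lemmas.

\begin{lemma}\label{mono}
$\Delta_{--}\leq\Delta_{+-}$ and $\Delta_{--}\leq\Delta_{-+}$.
\end{lemma}
\begin{proof}
Change the sign of the second block column in \eqref{Dst}. The matrix becomes $\mathcal K+\operatorname{diag}(X_s,X_s)$, where
\[
\mathcal K=\begin{pmatrix}K&-Y_t\\Y_t&-K\end{pmatrix}
\]
is real and skew. Expand the determinant in the diagonal entries. The coefficients are principal minors of $\mathcal K$, which are nonnegative. For $s=1$ all terms are nonnegative, and for $s=-1$ the same terms occur with signs.
\end{proof}

\begin{lemma}\label{decay}
$\Delta_{++}>0$, $\ \Delta_{-+}\leq e^{-g(A,C)}\Delta_{++}$ and $\ \Delta_{+-}\leq e^{-g(B,D)}\Delta_{++}$.
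\end{lemma}
\begin{proof}
Take $t=1$ and put $U=A\cup C$. Let $n=(1,-1)^T/\sqrt2$ and $n'=(1,1)^T/\sqrt2$. Define unit vectors
\[
n_b=n\quad(b\notin U),\qquad n_b=(n-\xi_bn')/\sqrt2\quad(b\in U),\qquad \xi_b=(X_s)_{bb}.
\]
At the lead $b$, the matrix $X_s\otimes\sigma_3+Y_+\otimes\sigma_1$ acts as the reflection $I-2n_bn_b^T$. So the matrix in \eqref{Dst} equals $(K+\Pi)\otimes I-2QQ^T$, where $Q$ has columns $e_b\otimes n_b$. By Sylvester's determinant identity,
\begin{equation}\label{gram}
\Delta_{s+}=\det(K+\Pi)^2\,\big|\det\big(S_{ab}\langle n_a,n_b\rangle\big)_{a,b\in\partial}\big| .
\end{equation}

The product $\langle n_a,n_b\rangle$ equals $1$, $1/\sqrt2$ or $(1+\xi_a\xi_b)/2$ according as none, one or both of $a,b$ lie in $U$. Multiplying the rows and columns in $U$ by $\sqrt2$ turns the last matrix into $S+X_sSX_s$. Let $r$ and $r_s$ be the $U\times U$ blocks of $S$ and $X_sSX_s$. Multiplying by $S^T$, we obtain
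\[
\Delta_{s+}=2^{-|U|}\det(K+\Pi)^2\,|\det(I+r^Tr_s)| .
\]
Since $r_+=r$, this gives $\Delta_{++}>0$.

Put $\rho=r_-$. It is a contraction with the same singular values as $r$, and its Hilbert--Schmidt distance from $r$ satisfies $\|\rho-r\|_2^2=8\,g(A,C)$. The matrix
\[
\begin{pmatrix}(I+r^Tr)^{-1/2}&0\\0&(I+rr^T)^{-1/2}\end{pmatrix}
\begin{pmatrix}I&r^T\\-r&I\end{pmatrix}
\]
is orthogonal. Apply it to the isometry $\binom{I}{\rho}(I+\rho^T\rho)^{-1/2}$. The result is an isometry $\binom{M}{N}$ with
\begin{align*}
M&=(I+r^Tr)^{-1/2}(I+r^T\rho)(I+\rho^T\rho)^{-1/2},\\
N&=(I+rr^T)^{-1/2}(\rho-r)(I+\rho^T\rho)^{-1/2}.
\end{align*}
Then $|\det M|=\Delta_{-+}/\Delta_{++}$. Since $r$ and $\rho$ are contractions, $\|N\|_2^2\geq\frac14\|\rho-r\|_2^2=2g(A,C)$. Therefore
\[
(\det M)^2=\det(I-N^TN)\leq e^{-\|N\|_2^2}\leq e^{-2g(A,C)} .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

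If an arc is empty, then $p=1$ or $q=1$ and there is nothing to prove. Enlarging the arcs can only decrease $p$ and $q$, so we may assume that they cover $\partial$. By Lemmas \ref{mono} and \ref{decay},
\[
\Delta_{-+}\leq p\,\Delta_{++},\qquad \Delta_{+-}\leq q\,\Delta_{++},\qquad \Delta_{--}\leq\min(p,q)\,\Delta_{++}.
\]
Insert these in Proposition \ref{torus} and divide by $\Delta_{++}>0$. The resulting inequality forces $\max(p,q)\geq1/3$, which is the last assertion. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{random}.} In (1), let $A,B,C,D$ be the left, top, right and bottom sides. In (2), let them be the upper left, upper right, lower right and lower left half-sides. A quarter turn in (1), and the reflection in the horizontal axis in (2), show that $g(A,C)$ and $g(B,D)$ have the same law. By Theorem \ref{main}, the events $\{g(A,C)>\log3\}$ and $\{g(B,D)>\log 3\}$ are disjoint. So each has probability at most $1/2$. \hfill$\Box$

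\medskip
Independence was not used, only the symmetry of the law. The next bound needs no symmetry at all.

\begin{corollary}\label{weak}
For any network, any two disjoint arcs $X,Y$ of leads, and any $\lambda>0$,
\[
\#\{(a,b)\in X\times Y:\ |S_{ab}|>\lambda\}\leq\frac{18\,(|X|+|Y|)}{\lambda}.
\]
\end{corollary}
\begin{proof}
The bound is trivial unless $(|X|+|Y|)^{-1}\leq\lambda\leq1$. Put $m=\lceil1/\lambda\rceil\leq2/\lambda$. Cut $X$ and $Y$, in clockwise order, into blocks $X_1,X_2,\dots$ and $Y_1,Y_2,\dots$ of $m$ leads, the last ones possibly shorter. Fix an integer $d$, and let $n_i\leq m^2$ be the number of counted pairs in $X_i\times Y_{i+d}$.

For any $k$, apply Theorem \ref{main} to the arcs
\[
\bigcup_{i\leq k}X_i,\qquad\bigcup_{i>k}X_i,\qquad\bigcup_{j\leq k+d}Y_j,\qquad\bigcup_{j>k+d}Y_j .
\]
It shows that one of $\sum_{i\leq k}n_i$ and $\sum_{i>k}n_i$ is at most $2\lambda^{-2}\log3$. Taking the first $k$, if any, for which the first sum exceeds this value, we get
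\[
\sum_in_i\leq4\lambda^{-2}\log3+m^2\leq9\lambda^{-2}.
\]
At most $\lambda(|X|+|Y|)+1\leq2\lambda(|X|+|Y|)$ values of $d$ contribute.
\end{proof}

Thus in any two-terminal sample with $M$ leads on each side, all but a fraction $36/u$ of the transmission amplitudes are at most $u/M$ in absolute value.

\begin{example}(Star)
Join a central vertex to four vertices, each carrying a lead, and orient the edges outwards. Then $S_{ab}=\frac12-\delta_{ab}$. With one lead in each arc, $g(A,C)=g(B,D)=\frac14$, and
\[
\Delta_{++}:\Delta_{-+}:\Delta_{+-}:\Delta_{--}=2:1:1:0 .
\]
So Proposition \ref{torus} can be an equality. We do not claim that the constant $\log 3$ is optimal.
\end{example}

\section{Graph on a Cylinder}

\subsection{Spectral Curve}

Let $\Gamma$ be a finite connected graph on the sphere, with positive weights, with a perfect matching, and with all faces clockwise-odd. Mark points $o$ and $\infty$ in two distinct faces, so that $\Gamma$ lies on a cylinder. We allow loops that separate $o$ from $\infty$. Fix a dual path $\gamma$ from $o$ to $\infty$. An edge $u\to v$ of weight $w$, which crosses $\gamma$ a net number $k$ of times counterclockwise around $o$, contributes $wz^k$ to $K(z)_{uv}$ and $-wz^{-k}$ to $K(z)_{vu}$.

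The following lemma adapts the covering argument of \cite{li}.

\begin{lemma}\label{cyl}
$\det K(z)\geq0$ for $|z|=1$.
\end{lemma}
\begin{proof}
Let $n\geq3$ be odd. The $n$-fold cyclic cover branched at $o$ and $\infty$ is again a sphere. The lift of $\Gamma$ has a perfect matching, and all its faces are clockwise-odd because $n$ is odd. Its Kasteleyn determinant is therefore positive. By the discrete Fourier transform this determinant equals $\prod_{z^n=1}\det K(z)$.

So if $z$ is a root of unity of odd order, then $\det K(z)\neq0$ for every choice of positive weights. This determinant is real, since $K(z)$ is anti-Hermitian of even order. Hence its sign does not depend on the weights. It tends to $1$ when the weights tend to the indicator of a perfect matching, so it is positive. Such $z$ are dense in the unit circle.
\end{proof}

\begin{corollary}\label{two}
Let $z=e^{i\phi}$ with $0<\phi<\pi$. Suppose that $K(z)$ is invertible, and write $K(z)^{-1}=iM$ with $M$ Hermitian. If $u\neq v$ are vertices of the face containing $o$, then
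\[
M_{uu}\geq0,\qquad M_{uu}M_{vv}\leq|M_{uv}|^2 .
\]
\end{corollary}
\begin{proof}
Inside this face, add a loop of weight $t$ at $u$, going clockwise around $o$. All faces remain clockwise-odd. The entry $K(z)_{uu}$ increases by $t(\bar z-z)$, so the determinant is multiplied by $1+2tM_{uu}\sin\phi$. By Lemma \ref{cyl} this is nonnegative for all $t>0$, which gives the first inequality.

Now add instead an edge $uv$ of weight $t$ inside the face. One of its two orientations makes both new faces clockwise-odd. The determinant is multiplied by a polynomial in $t$ of degree at most two, in which the coefficient of $t^2$ is $|M_{uv}|^2-M_{uu}M_{vv}$. This coefficient must be nonnegative.
\end{proof}

\subsection{Limit of the Inverse Kasteleyn Matrix}

Let $S$ be an insulating half-plane scattering matrix. Split $\ell^2(\mathbb Z)=H_-\oplus H_+$ into the coordinates $b\leq0$ and $b\geq1$, and write $S_{--}$, $S_{-+}$, $S_{+-}$, $S_{++}$ for the blocks of $S$. The off-diagonal blocks are Hilbert--Schmidt. So the spaces
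\[
N_-=\ker S_{--}\subset H_-,\qquad N_+=\ker S_{++}\subset H_+
\]
of perfectly transmitted waves are finite-dimensional. Moreover $\ker S_{--}^T=SN_+$ and $\ker S_{++}^T=SN_-$. By orthogonality of $S$,
\begin{equation}\label{index}
\kappa(S)=\operatorname{tr}(I-S_{--}^TS_{--})-\operatorname{tr}(I-S_{--}S_{--}^T)=\dim N_--\dim N_+ .
\end{equation}
This is the Fredholm index of $S_{--}$. Choose orthonormal bases $\mathcal B_\pm$ of $N_\pm$, and put
\[
R=\sum_{x\in\mathcal B_-}(x-Sx)(x-Sx)^T-\sum_{x\in\mathcal B_+}(x-Sx)(x-Sx)^T .
\]

\begin{proposition}\label{residue}
$R_{11}\geq0$ and $R_{00}R_{11}\leq R_{01}^2$.
\end{proposition}
\begin{proof}
Let $S^{(n)}$ be the approximating scattering matrices, extended by the identity to $\ell^2(\mathbb Z)$. Since $S$ and the $S^{(n)}$ are orthogonal, entrywise convergence implies strong convergence.

\emph{Step 1: the inverse in finite volume.} Take the double of the $n$th network. Put $o$ on the mirror line between the rungs $0$ and $1$, and let $\gamma$ run along this line to the right. Let $z=e^{i\phi}$ with $0<\phi<\pi$. Let $\Lambda$ be the diagonal matrix on the leads equal to $1$ for $b\leq0$ and to $z$ for $b\geq1$, extended by zero to the other vertices. Then
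\[
K^d(z)=\begin{pmatrix}K&\Lambda\\-\Lambda^*&-K\end{pmatrix}.
\]
Suppose $K^d(z)(F,F')=(\xi,0)$ with $\xi$ supported on the leads. Then $KF=\xi-\Lambda F'$ and $KF'=-\Lambda^*F$ are supported on the leads, and
\[
\Lambda F'^{\,\mathrm{in}}=\xi-\Fin,\qquad \Lambda F'^{\,\mathrm{out}}=\Fout-\xi .
\]
Write $S^{(n)}_z=\Lambda S^{(n)}\Lambda^*$. Applying \eqref{inout} to $F$ and to $F'$ gives
\begin{equation}\label{solve}
\big(S^{(n)}+S_z^{(n)}\big)\Fin=\big(I+S_z^{(n)}\big)\xi,\qquad F|_\partial=\tfrac12\big(I-S^{(n)}\big)\Fin .
\end{equation}

Let $\varepsilon$ be the value of $\Lambda$ at $z=-1$, and put $c=\cos(\phi/2)$. For any orthogonal $S$, comparing blocks shows that
\begin{equation}\label{factor}
S+S_z=2\Lambda^{1/2}\,S\Big(\frac{1+c}2+\frac{1-c}2\,O\Big)\Lambda^{-1/2},\qquad O=S^T\varepsilon S\varepsilon ,
\end{equation}
where $z^{1/2}=e^{i\phi/2}$. As $O$ is orthogonal, $S+S_z$ is invertible, and its inverse has norm at most $1/(2c)$. In particular $\xi=0$ forces $F=F'=0$, so $K^d(z)$ is invertible. By \eqref{solve}, the block of $K^d(z)^{-1}$ on the lead vertices of $G$ converges entrywise, as $n\to\infty$, to
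\[
iM(\phi)=\tfrac12(I-S)(S+S_z)^{-1}(I+S_z).
\]
The vertices $0$ and $1$ lie on the face containing $o$. By Lemma \ref{double} and Corollary \ref{two},
\begin{equation}\label{limit}
M(\phi)_{11}\geq0,\qquad M(\phi)_{00}M(\phi)_{11}\leq|M(\phi)_{01}|^2 .
\end{equation}

\emph{Step 2: the pole at $z=-1$.} Let $\phi\uparrow\pi$, so that $c\downarrow0$. By the spectral theorem, $c\,(\frac{1+c}2+\frac{1-c}2O)^{-1}$ converges strongly to the orthogonal projection on $\ker(I+O)$. Since $S(I+O)/2$ is the block diagonal part of $S$, this kernel is $N_-\oplus N_+$. As $SN_\mp\subset H_\pm$, formula \eqref{factor} gives
\[
c\,(S+S_z)^{-1}\longrightarrow-\frac i2\sum_{x\in\mathcal B_-}x(Sx)^T+\frac i2\sum_{x\in\mathcal B_+}x(Sx)^T .
\]
For $x\in N_\pm$ we have $(I+\varepsilon S\varepsilon)^TSx=Sx-x$. Hence $cM(\phi)\to R/4$ entrywise, and the proposition follows from \eqref{limit}.
\end{proof}

\subsection{Boundary Moves}

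Proposition \ref{residue} is useful only when the transmitted waves are visible at the leads $0$ and $1$. We arrange this by attaching edges to the boundary. Define
\begin{align*}
T_-(S)&:H_-\to H_-\oplus\mathbb R^2, & x&\mapsto\big(S_{--}x,\ x_0,\ (Sx)_1\big),\\
T_+(S)&:H_+\to H_+\oplus\mathbb R, & x&\mapsto\big(S_{++}x,\ x_1\big).
\end{align*}

\begin{lemma}\label{generic}
Let $S$ be an insulating half-plane scattering matrix. If $\kappa(S)\geq2$, there is an insulating half-plane scattering matrix $S'$ with $T_-(S')$ surjective. If $\kappa(S)\leq-1$, there is one with $T_+(S')$ surjective.
\end{lemma}
\begin{proof}
Write $T$ for $T_-$ in the first case and for $T_+$ in the second.

\emph{Step 1: rotations.} We first find rotations $O_1,O_2$ of finitely many coordinates such that $T(O_1SO_2)$ is surjective. Surjectivity is open in the operator norm. So it suffices to find $O_1,O_2$ that are rotations of arbitrary finite-dimensional subspaces, since these are norm limits of rotations of finitely many coordinates.

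Suppose $x\in N_-$ and $x'\in N_+$ are unit vectors. Multiply $S$ on the right by a quarter turn in their plane. Because $Sx'$ is orthogonal to the range of $S_{--}$, and $Sx$ to that of $S_{++}$, this removes exactly one dimension from each of $N_\pm$. Repeat until one of them is zero.

If $\kappa\geq2$, then \eqref{index} now gives $N_+=0$ and $\dim N_-\geq2$, so $S_{--}$ is surjective. A rotation of $H_-$ on the right makes $e_0\in N_-$. Choose a unit vector $x\in N_-$ orthogonal to $e_0$. A rotation of $H_+$ on the left makes $Sx=e_1$. Then $T_-$ is surjective. If $\kappa\leq-1$, then $S_{++}$ is surjective, and it suffices to make $e_1\in N_+$.

\emph{Step 2: moves.} By \eqref{inout}, a scattering matrix is equivalent to the space of boundary values $(F_b,\eta_b)_{b\in\partial}$. Consider two operations, each of which turns a network into a network.

The first attaches a new vertex to the lead vertex $j$, by an edge of weight $1$ pointing outwards, and moves the lead to the new vertex. It acts on boundary values by the involution
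\[
P_j:\ (F_j,\eta_j)\mapsto(-\eta_j,-F_j).
\]
The second joins the lead vertices $j$ and $j+1$ by an edge of weight $|t|$, drawn between their leads. It acts by
\[
E_j(t):\ \eta_j\mapsto\eta_j+tF_{j+1},\qquad\eta_{j+1}\mapsto\eta_{j+1}-tF_j .
\]
The sign of $t$ is dictated by the requirement that the new face be clockwise-odd. It does not depend on the weights.

These maps preserve the quadratic form $4\sum F_b\eta_b=\|\Fin\|^2-\|\Fout\|^2$. For $t\in\mathbb R$, the four groups $PE_j(t)P$ with $P\in\{I,P_j,P_{j+1},P_jP_{j+1}\}$ are the four root subgroups of the group $SO(2,2)$ acting at the leads $j,j+1$. They generate its identity component. This contains the separate rotations of $(\Fin_j,\Fin_{j+1})$ and of $(\Fout_j,\Fout_{j+1})$, and such rotations generate all rotations of a finite interval of coordinates.

Hence there is a finite product $W(\tau)$, $\tau\in\mathbb R^k$, of these one-parameter groups, and a value $\tau^*$, such that $W(\tau^*)$ carries the graph of $S$ to the graph of $O_1SO_2$. For large $n$, the map $W(\tau)$ is realized by operations on the $n$th network whenever $\tau$ lies in a certain open orthant. Passing to a subsequence, we may assume that this orthant $\mathcal O$ does not depend on $n$.

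\emph{Step 3: analytic continuation.} Let $W_{11},W_{12},W_{21},W_{22}$ be the blocks of $W(\tau)$ in the coordinates $(\Fin,\Fout)$. Since $W(\tau)$ preserves the quadratic form, for every orthogonal $S$ we have
\[
\|(W_{11}+W_{12}S)x\|=\|(W_{21}+W_{22}S)x\|\geq\|x\|/\|W(\tau)^{-1}\| .
\]
The operator $W_{11}+W_{12}S$ differs from $I$ by finite rank, so it is invertible. Thus $W(\tau)$ carries the graph of $S$ to the graph of
\[
S_\tau=(W_{21}+W_{22}S)(W_{11}+W_{12}S)^{-1}.
\]
This is an isometry that differs from $S$ by finite rank. So it is orthogonal and has Hilbert--Schmidt off-diagonal blocks. The uniform bound on the inverse gives $S_\tau^{(n)}\to S_\tau$ strongly. Hence $S_\tau$ is an insulating half-plane scattering matrix for every $\tau\in\mathcal O$.

The operator $T(S_\tau)T(S_\tau)^T$ is the identity plus a compact operator. It is real analytic on $\mathbb R^k$, and it is invertible at $\tau^*$. By the analytic Fredholm theorem \cite[Theorem VI.14]{rs}, it is invertible at all but finitely many points of a segment from $\tau^*$ to a point of $\mathcal O$. So $T(S_\tau)$ is surjective for some $\tau\in\mathcal O$.
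\end{proof}

\subsection{Proof of Theorem \ref{hall}}

By \eqref{index}, $\kappa(S)$ is an integer. We apply Proposition \ref{residue} to the operator $S'$ of Lemma \ref{generic}, and let $N_\pm$ and $R$ refer to $S'$.

Suppose $\kappa(S)\geq2$. Surjectivity of $T_-(S')$ means that $N_+=0$ and that $x\mapsto(x_0,(S'x)_1)$ maps $N_-$ onto $\mathbb R^2$. For $x\in N_-$, the coordinates $0$ and $1$ of $x-S'x$ are $x_0$ and $-(S'x)_1$. So the $\{0,1\}$ block of $R$ is positive definite. This contradicts $R_{00}R_{11}\leq R_{01}^2$.

Suppose $\kappa(S)\leq-1$. Surjectivity of $T_+(S')$ means that $N_-=0$ and that $x_1\neq0$ for some $x\in N_+$. Then $R_{11}=-\sum_{x\in\mathcal B_+}x_1^2<0$, again a contradiction. \hfill$\Box$

\begin{example}(The two insulators)
Take an Ising half-plane with a lead on every boundary bond. As all $J_e\to+\infty$, each wave circles one face and returns to its own lead, so $\kappa=0$. When all $J_e=0$, each wave circles one boundary spin and leaves through the next lead clockwise. Then $S$ is a signed shift and $\kappa=1$.
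\end{example}

\noindent\textbf{Remark.} The positivity of the weights is essential. A path whose vertices each carry a lead and a pendant edge has $S=I$. If weights of both signs are allowed, the moves of Section 4.3 turn this into any matrix of $SO(|\partial|)$, and both theorems fail.

\begin{thebibliography}{99}
\bibitem{au} G. Athanasopoulos and D. Ueltschi, Kac--Ward solution of the 2D classical and 1D quantum Ising models, arXiv:2407.05303.
\bibitem{ch} J. T. Chalker, N. Read, V. Kagalovsky, B. Horovitz, Y. Avishai and A. W. W. Ludwig, Thermal metal in network models of a disordered two-dimensional superconductor, Phys. Rev. B 65 (2001), 012506.
\bibitem{cf} S. Cho and M. P. A. Fisher, Criticality in the two-dimensional random-bond Ising model, Phys. Rev. B 55 (1997), 1025.
\bibitem{cr} D. Cimasoni and N. Reshetikhin, Dimers on surface graphs and spin structures I, Comm. Math. Phys. 275 (2007), 187--208.
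\bibitem{ciu} M. Ciucu, Enumeration of perfect matchings in graphs with reflective symmetry, J. Combin. Theory Ser. A 77 (1997), 67--97.
\bibitem{dtr} B. de Tili\`ere and L. Rey, Classification of (non)-frustrated 2D Ising models in genus 1 on isoradial graphs, arXiv:2602.13526.
\bibitem{fc} M. Fagotti and P. Calabrese, Entanglement entropy of two disjoint blocks in XY chains, J. Stat. Mech. (2010), P04016.
\bibitem{fis} M. E. Fisher, On the dimer solution of planar Ising models, J. Math. Phys. 7 (1966), 1776--1781.
\bibitem{gsr} O. Golan, A. Smith and Z. Ringel, Intrinsic sign problem in fermionic and bosonic chiral topological matter, arXiv:2005.05566.
\bibitem{grl} I. A. Gruzberg, N. Read and A. W. W. Ludwig, Random-bond Ising model in two dimensions: the Nishimori line and supersymmetry, Phys. Rev. B 63 (2001), 104422.
\bibitem{kas} P. W. Kasteleyn, Graph theory and crystal physics, in Graph Theory and Theoretical Physics, Academic Press, 1967, 43--110.
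\bibitem{kit} A. Kitaev, Anyons in an exactly solved model and beyond, Ann. Physics 321 (2006), 2--111.
\bibitem{li} Z. Li, Spectral curve of periodic Fisher graphs, arXiv:1008.3936.
\bibitem{mc} F. Merz and J. T. Chalker, The two-dimensional random-bond Ising model, free fermions and the network model, Phys. Rev. B 65 (2002), 054425.
\bibitem{rl} N. Read and A. W. W. Ludwig, Absence of a metallic phase in random-bond Ising models in two dimensions: applications to disordered superconductors and paired quantum Hall states, Phys. Rev. B 63 (2000), 024404.
\bibitem{rs} M. Reed and B. Simon, Methods of Modern Mathematical Physics I: Functional Analysis, Academic Press, 1980.
\bibitem{sf} T. Senthil and M. P. A. Fisher, Quasiparticle localization in superconductors with spin-orbit scattering, Phys. Rev. B 61 (2000), 9690.
\bibitem{tes} G. Tesler, Matchings in graphs on non-orientable surfaces, J. Combin. Theory Ser. B 78 (2000), 198--231.
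\bibitem{uwea} M. Usoltcev, C. Wille, J. Eisert and A. Altland, Continuum field theory of matchgate tensor network ensembles, arXiv:2603.06202.
\bibitem{vdp} L. J. van der Pauw, A method of measuring specific resistivity and Hall effect of discs of arbitrary shape, Philips Res. Rep. 13 (1958), 1--9.
\bibitem{ybv} S. W. Yan, Y. Bao and S. Vijay, Non-linear sigma model for the surface code with coherent errors, arXiv:2603.25665.
\end{thebibliography}

\end{document}
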